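\documentclass[1p]{elsarticle}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Irregular subgraphs of graphs with given minimum degree -- on a conjecture of Alon and Wei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $H$, let $m(H)$ be the largest number of its vertices sharing the same degree. Alon and Wei conjectured that every graph of order $n$ and minimum degree $\delta$ has a spanning subgraph $H$ with $m(H)\leq \frac{n}{\delta+1}+2$. We confirm this conjecture for all sufficiently large $n$, with no restriction on $\delta$. In fact we obtain $m(H)\leq\lceil\frac{n}{\delta+1}\rceil+1$, which is attained for infinitely many graphs.
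\end{abstract}

\maketitle

\section{Irregular subgraphs}

All graphs in this paper are simple. Let $m(H,k)$ denote the number of vertices of degree $k$ in a graph $H$, and set $m(H)=\max_k m(H,k)$. As $m(H)\geq 2$ for every nontrivial graph, repeated degrees cannot be avoided, but one may try to make them rare. The best known concept of this kind is the irregularity strength of Chartrand et al.~\cite{Chartrand}, where degrees are separated by multiplying edges. We shall be concerned with its counterpart in which edges may only be deleted.

The two problems share a basic tool, due to Frieze, Gould, Karo\'nski and Pfender~\cite{Frieze}. Give the vertices independent labels $X_v$, uniform on $[0,1]$, and retain an edge $uv$ if $X_u+X_v\geq 1$. A vertex of degree $d$ then receives each of the degrees $0,1,\ldots,d$ with probability $\frac1{d+1}$. Alon and Wei conjectured that this even distribution can be realised almost exactly.

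\begin{conjecture}[Alon and Wei~\cite{AlonWei}]\label{ConjReg}
Every $d$-regular graph of order $n$ has a spanning subgraph $H$ with $|m(H,k)-\frac{n}{d+1}|\leq 2$ for all $0\leq k\leq d$.
\end{conjecture}

The asymptotic form of this statement was proved for increasing ranges of $d$ in~\cite{Frieze,AlonWei,FoxLuoPham}, and for all $d=o(n)$ by Montgomery, Pokrovskiy and Sudakov~\cite{MPS}. Ma and Xie~\cite{MaXie} settled the cubic case and obtained the error term $2d^2$ in general. Recently Cao, Tang and Wu~\cite{CaoTangWu} confirmed Conjecture~\ref{ConjReg} for $d\leq n^{1/12-\varepsilon}$ and large $n$.

\section{Graphs with given minimum degree}

The second conjecture of Alon and Wei, which is the subject of this paper, does not assume regularity.

\begin{conjecture}[Alon and Wei~\cite{AlonWei}]\label{ConjMin}
Every graph of order $n$ and minimum degree $\delta$ has a spanning subgraph $H$ with $m(H)\leq\frac{n}{\delta+1}+2$.
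\end{conjecture}

The exact results listed above concern regular graphs only. In the general setting Alon and Wei proved the bound $16n/\delta+4$ and the following theorem.

\begin{theorem}[\cite{AlonWei}]
Every graph of order $n$ and minimum degree $\delta$ has a spanning subgraph $H$ with $m(H)\leq(1+o(1))\lceil\frac{n}{\delta+1}\rceil+2$. If $\delta^{1.24}\geq n$ and $n$ is large enough, one may take $m(H)\leq\lceil\frac{n}{\delta+1}\rceil+2$.
\end{theorem}

We shall prove Conjecture~\ref{ConjMin} for all but finitely many graphs.

\begin{theorem}\label{Main}
There is a constant $n_0$ such that every graph $G$ of order $n\geq n_0$ and minimum degree $\delta$ has a spanning subgraph $H$ with
$$m(H)\leq\left\lceil\frac{n}{\delta+1}\right\rceil+1<\frac{n}{\delta+1}+2.$$
\end{theorem}

This bound is sharp. Indeed, as observed in~\cite{AlonWei}, if $G$ is $\delta$-regular, $\frac{n}{\delta+1}$ is an integer and $\lfloor\frac{\delta+1}2\rfloor\frac{n}{\delta+1}$ is odd, then $m(H)=\frac{n}{\delta+1}$ would force an odd number of vertices of odd degree.

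Our starting point is the scheme by which Przyby{\l}o~\cite{Przybylo} bounded the irregularity strength of dense graphs. The rule $X_u+X_v\geq1$ first spreads the degrees. They are next corrected by means of edges leading to a small random set, whose own vertices are placed in reserved residue classes. We shall follow this scheme when $\delta$ is somewhat larger than $\sqrt n$. For smaller $\delta$ the small set is out of reach of most vertices, and we shall find the correcting edges among those decided by the rule itself. The preliminary deletion of edges and the splitting of vertices below come from~\cite{AlonWei}. Measuring local changes by cumulative degree counts is an idea of~\cite{MaXie}.

\section{Tools and Notation}

By $d(v)$ we mean the degree of $v$ in $G$, and by $d_S(v)$ the number of its neighbours in a set $S$. We shall freely use the inequalities of Chernoff, Bernstein, Harris and Hoeffding (the last one also for sampling without replacement~\cite{Hoeffding}), and the Berry--Esseen theorem. We write $\|Z\|_r=(\E|Z|^r)^{1/r}$.

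\begin{theorem}\label{Moments}
Let $Z$ be a bounded function of a finite family $X=(X_v)$ of independent random variables, and let $r\geq2$ be even. With an absolute constant $C$, the following hold.
\begin{enumerate}
\item[(i)] \emph{(\cite{BBLM})} If changing $X_v$ alone changes $Z(X)$ by at most $c_v=c_v(X)$, then $\|Z-\E Z\|_r\leq C\sqrt r\,\|(\sum_v c_v^2)^{1/2}\|_r$.
\item[(ii)] \emph{(\cite{Finner}, cf.~\cite{GLSS})} If $Z$ is a sum of $N$ functions of absolute value at most $a$, and each $X_v$ influences at most $k$ of them, then $\|Z-\E Z\|_r\leq Ca\sqrt{rkN}$.
\item[(iii)] Let $Z=\sum_Rf_R(X)$, where $R$ ranges over some sets of indices. Let $X^R$ arise from $X$ by resampling the variables in $R$. Put $\bar f_R=\E(f_R(X^R)\,|\,X)$, $\bar Z=\sum_R\bar f_R$ and
$$Q=\sum_R\E\Big(|f_R(X)-f_R(X^R)|\cdot|Z(X)-Z(X^R)|~\Big|~X\Big).$$
Then $\|Z-\E Z\|_r\leq\|\bar Z-\E\bar Z\|_r+\sqrt{r\|Q\|_{r/2}}$.
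\end{enumerate}
\end{theorem}

\begin{pf}
We prove (iii), by the exchangeable pairs argument of Chatterjee~\cite{Chatterjee}. Let $Y=Z-\E Z$. As $(X,X^R)$ is exchangeable,
$$\E\big((f_R-\bar f_R)Y^{r-1}\big)=\tfrac12\E\Big(\big(f_R(X)-f_R(X^R)\big)\big(Y(X)^{r-1}-Y(X^R)^{r-1}\big)\Big).$$
Use $|x^{r-1}-y^{r-1}|\leq\frac r2|x-y|(x^{r-2}+y^{r-2})$ and sum over $R$. This gives $\E Y^r\leq\frac r2\E(QY^{r-2})+\E((\bar Z-\E\bar Z)Y^{r-1})$. By H\"older's inequality, $\|Y\|_r^2\leq\frac r2\|Q\|_{r/2}+\|\bar Z-\E\bar Z\|_r\|Y\|_r$, and (iii) follows. \qed
\end{pf}

\begin{theorem}[Kesten~\cite{Kesten}]\label{KestenTh}
If each of $k$ independent integer-valued random variables takes every value with probability at most $p\leq1/2$, then their sum takes every value with probability $O(p/\sqrt k)$.
\end{theorem}

\begin{lemma}[Bang~\cite{Bang}]\label{BangLemma}
Let $A$ be a real symmetric matrix, and let $a_i$ be finitely many vectors with $\beta_i:=a_i^TAa_i>0$. For any reals $z_i$ and $w_i>0$ there are signs $\varepsilon_i$ such that $\xi=\sum_i\varepsilon_i\frac{w_i}{\beta_i}a_i$ satisfies $|a_i^TA\xi-z_i|\geq w_i$ for every $i$.
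\end{lemma}

\begin{pf}
Choose the signs maximising $\frac12\xi^TA\xi-\sum_i\varepsilon_i\frac{w_i}{\beta_i}z_i$. Reversing $\varepsilon_i$ changes this quantity by $\frac{2w_i}{\beta_i}(w_i-\varepsilon_i(a_i^TA\xi-z_i))$, which cannot be positive. \qed
\end{pf}

Throughout, $n$ is sufficiently large, $\ell=\lceil\ln n\rceil$, and $\lambda=\ell^a$ for a fixed integer $a\geq2$. We write $x\lesssim y$ if $|x|\leq\lambda^Cy$ for an absolute constant $C$. An event holds \emph{typically} if it fails with probability $O(e^{-\lambda})$.

Theorem~\ref{Moments} shall always be applied with $r=2\lambda$, to variables bounded by $n^{O(1)}$. Events of probability $O(e^{-\lambda^2})$ then contribute at most $1$ to the norms and may be disregarded when the right-hand sides are estimated (in (ii), by truncating the summands). By Markov's inequality, the bounds $|Z-\E Z|\leq e\|Z-\E Z\|_r$ typically hold simultaneously for any $n^{O(1)}$ such variables.

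\section{Proof of Theorem~\ref{Main}}

\subsection{General idea}

We may assume that $\delta\geq1$. After deleting edges as long as possible, we may also assume that every edge of $G=(V,E)$ has an end of degree $\delta$. Vertices of degree $\delta$ shall be called \emph{low}. There are at least $n/2$ of them, and $|E|\leq n\delta$. Set
$$q:=\frac{n}{\delta+1},\qquad \Lambda:=\sum_{v\in V}\frac{d(v)-\delta}{d(v)+1}.$$
Thus $\Lambda$ measures how far $G$ is from being regular. Let $C_0$ be an absolute constant, large compared with all exponents hidden in $\lesssim$. We shall consider four cases.
\begin{enumerate}
\item[(I)] $\delta\geq\sqrt n\,\ell^{C_0}$.
\item[(II)] Not (I), and $\Lambda\geq n^{0.8}$.
\item[(III)] $\delta(\Lambda+\delta)\leq n/\ell^{2C_0}$.
\item[(IV)] None of the above.
\end{enumerate}
In (I)--(III) we take $\lambda=\ell^2$. Note that $q\geq n^{0.4}$ in (II)--(IV).

We always start from the random subgraph given by the rule $X_u+X_v\geq1$. In case (I) it is corrected through a small set, and in case (II) it needs no correction. In the other two cases we shall add or remove the edges of a matching, each of which moves two vertices by one unit in the same direction. Moving degrees towards $\delta/2$ in this way is easy. This suffices in case (IV), where there is enough spare room in the middle. In case (III) we must also move degrees outwards, which is only possible to a limited extent. We shall show that the random errors cancel well enough to stay within this limit.

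\subsection{Initial random subgraph}

Call a vertex $w$ \emph{heavy} if $d(w)\geq\lambda^{20}\delta$, and let $U$ be the set of the other vertices. There are at most $\min\{2\Lambda,n/\lambda^{20}\}$ heavy vertices. For $\mu:=\sum_{u\in U}\frac1{d(u)+1}$ we thus have
\begin{equation}\label{mu}
\Lambda\leq(\delta+1)(q-\mu)\leq3\Lambda.
\end{equation}

A \emph{model} is a graph $\Gamma$ with at most $3n$ vertices and $2n\delta$ edges, whose degrees $d_v$ lie in $[\delta,\lambda^{20}\delta]$, and such that $U\subseteq V(\Gamma)$ and $d_u=d(u)$ for $u\in U$. The \emph{split model} $\Gamma_0$ is obtained from $G$ by splitting each heavy $w$ into $k_w=\lfloor d(w)/\delta\rfloor$ \emph{copies}, all of degree $\delta$ except possibly one of degree below $2\delta$. Note that $\sum_wk_w\leq n$ and that the copies form an independent set.

Give the vertices of a model independent uniform labels $X_v\in[0,1]$, and put $W_v=1-X_v$. An edge $uv$ is \emph{present} if $X_u+X_v\geq1$. The \emph{level} $h_v$ of $v$ is the number of present edges at $v$, i.e. the number of its neighbours $u$ with $W_u\leq X_v$. By symmetry it is uniform on $\{0,\ldots,d_v\}$. Let
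$$M(t):=|\{u\in U:h_u\leq t\}|.$$
Then $\E M(t)=(t+1)\mu$ for $0\leq t\leq\delta$.

\begin{claim}\label{Local}
Let $\kappa\in\{\ell^2,\lambda\}$ and fix integers $o_u$. With probability at least $1-e^{-\kappa^2}$, for every vertex $v$ of a model:
\begin{enumerate}
\item[(a)] for each interval $J\subseteq[0,1]$, the number of neighbours $u$ with $W_u\in J$ differs from $d_v|J|$ by at most $\kappa^3(\sqrt{d_v|J|}+1)$;
\item[(b)] for each $t$, at most $\kappa^7d_v/\delta$ neighbours $u$ satisfy $h_u+o_u=t$.
\end{enumerate}
\end{claim}

\begin{pf}
Part (a) follows from Bernstein's inequality, applied to intervals whose ends are multiples of $1/d_v$. It implies that
\begin{equation}\label{gap}
\text{an interval containing at most $2\kappa^3$ such points $W_u$ has length at most $4\kappa^6/\delta$.}
\end{equation}
Let $R$ be a set of $\kappa^3$ vertices, and condition on the labels outside $R$. For $u\in R$, the equality $h_u+o_u=t$ confines $X_u$ to an interval which is determined by these labels and contains $W_w$ for at most $2\kappa^3$ neighbours $w$ of $u$. Hence the probability that every $u\in R$ satisfies both (a) and $h_u+o_u=t$ is at most $(4\kappa^6/\delta)^{\kappa^3}$. We now apply Markov's inequality to the number of such sets $R$ in the neighbourhood of $v$. The probability that (a) holds everywhere while (b) fails for given $v$ and $t$ is thus at most $(8/\kappa)^{\kappa^3}$. A union bound finishes the proof. \qed
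\end{pf}

Unless stated otherwise, $o_u=0$. By (b) and double counting, every level then contains $\lesssim q$ vertices.

For $0\leq i,j\leq\delta-1$, an ordered pair $(u,v)$ of adjacent vertices has \emph{type} $(i,j)$ if, apart from $uv$, exactly $i$ edges are present at $u$ and $j$ at $v$. It is an \emph{up-pair} if $uv$ is absent and a \emph{down-pair} otherwise.

\begin{claim}\label{Global}
Let $\mathcal F$ be a fixed set of ordered pairs of adjacent vertices of a model. Typically, for all $t,i,j$:
\begin{enumerate}
\item[(a)] $M(t)-\E M(t)\lesssim\sqrt n$;
\item[(b)] the number of vertices of $U$ at level $t$ deviates from its mean by $\lesssim\sqrt q$;
\item[(c)] so do the numbers of up-pairs and of down-pairs of type $(i,j)$ in $\mathcal F$.
\end{enumerate}
\end{claim}

\begin{pf}
Suppose the labels satisfy Claim~\ref{Local} with $\kappa=\lambda$. Changing one or two labels moves every other vertex by at most two levels, and only neighbours of the relabelled vertices move. By Claim~\ref{Local}(b), each of our quantities then changes by $\lesssim1$. So (a) follows from Theorem~\ref{Moments}(i).

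For (b) and (c) write the quantity as $Z=\sum f_R$, where $R$ is a vertex or a pair, respectively, and $f_R$ is an indicator. By~\eqref{gap}, $\bar f_R\lesssim\delta^{-|R|}$. Thus $\bar Z\lesssim q$, and also $Z\lesssim q$ by Claim~\ref{Local}(b). Hence $Q\lesssim Z+\bar Z\lesssim q$. There are $\lesssim n\delta^{|R|-1}$ summands, and each label influences $\lesssim\delta^{|R|}$ of them. So Theorem~\ref{Moments}(ii) yields $\|\bar Z-\E\bar Z\|_r\lesssim\sqrt q$, and Theorem~\ref{Moments}(iii) completes the proof. \qed
\end{pf}

At most $n/2$ vertices are not low. Hence if $q\geq n^{0.4}$, then by Claim~\ref{Global}(b),
\begin{equation}\label{above}
\text{each level $t>\delta$ contains at most $0.6q$ vertices of $U$.}
\end{equation}

\begin{claim}\label{Heavy}
Let $H_0$ be the spanning subgraph of $G$ formed by the present edges of $\Gamma_0$, and fix integers $o_v$. Typically:
\begin{enumerate}
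\item[(a)] $d_{H_0}(w)\geq k_w\delta/4$ for each heavy $w$;
\item[(b)] if $q\geq n^{0.4}$, then for each $t$ at most $q/10$ heavy vertices $w$ satisfy $|d_{H_0}(w)-t|\leq k_w$;
\item[(c)] each interval $J$ of integers contains $d_{H_0}(v)+o_v$ for at most $q|J|+\lambda^{O(1)}\sqrt n$ vertices $v\in V$.
\end{enumerate}
\end{claim}

\begin{pf}
The copies of $w$ have disjoint closed neighbourhoods, so their levels are independent, and (a) follows from Hoeffding's inequality. It also follows that every vertex of $G$ takes every degree in $H_0$ with probability at most $\frac1{\delta+1}$.

Now condition on labels of $U$ for which Claim~\ref{Local}(a) holds at all copies, with $\kappa=\lambda$. The levels of all copies become independent, and by~\eqref{gap} each takes every value with probability at most $4\lambda^6/\delta$. If $\delta\leq\lambda^7$, then (b) holds since there are at most $n/\lambda^{20}$ heavy vertices. Otherwise, by Theorem~\ref{KestenTh}, the expected number of vertices counted in (b) is
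$$O\Big(\frac{\lambda^6}\delta\sum_w\sqrt{k_w}\Big)=O\Big(\frac{n}{\lambda^4\delta}\Big)=o(q),$$
and we apply the Chernoff bound.

Under the same conditioning, the Chernoff bound shows that outside an event of probability $O(e^{-\lambda^2})$, each low vertex has $\lesssim1$ heavy neighbours $w$ with any given value of $d_{H_0}(w)+o_w$. Together with Claim~\ref{Local}(b), this shows that changing one label changes $|\{v\in V:d_{H_0}(v)+o_v\leq t\}|$ by $\lesssim1$. Theorem~\ref{Moments}(i) then gives (c). \qed
\end{pf}

\subsection{Case (I): adjusting degrees through a small set}

Let $p=10^{-4}/q$, so that $p\delta\geq10^{-4}\ell^{2C_0}$. Choosing vertices independently with probability $p$, we obtain a set $S$ with $|S|\leq2pn$ and $pd(v)/2\leq d_S(v)\leq2pd(v)$ for all $v$. Put $B=V\smallsetminus S$. The minimum degree $\delta'$ of $G[B]$ is at least $(1-2p)\delta$, so $|B|/(\delta'+1)\leq q+1/200$.

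Apply Claim~\ref{Heavy}(c) to $G[B]$ (after the preliminary deletion of edges), with $o_u=\lfloor d_S(u)/2\rfloor$. We obtain a spanning subgraph $H_1$ of $G[B]$ such that each interval $J$ contains at most $(q+1/200)|J|+b$ of the numbers $x_u:=d_{H_1}(u)+o_u$, where $b\lesssim\sqrt n$.

Give each multiple of $100$ capacity $\lceil q\rceil+1$, and every other integer capacity $\lceil q\rceil$. Process $B$ in non-decreasing order of $x_u$, assigning to $u$ the least integer $y_u\geq x_u$ whose capacity is not yet exhausted. Suppose $y_u>x_u$, and let $[t,y_u-1]$ be the maximal interval of exhausted integers ending at $y_u-1$ at that moment. All vertices $u'$ assigned to it have $x_{u'}\in[t,x_u]$, so
$$(q+1/100)(y_u-t)-1\leq(q+1/200)(x_u-t+1)+b.$$
Hence $y_u-x_u\leq(b+1)/q+1\leq p\delta/100$. To reach degree $y_u$, the vertex $u$ therefore needs $z_u$ edges to $S$, where $0.49\leq z_u/d_S(u)\leq0.53$.

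We first choose these edges fractionally. For $\xi\in\mathbb R^S$, let $\bar\xi_u$ be the average of $\xi$ over the neighbours of $u$ in $S$, and weight the edges between $B$ and $S$ by
$$\omega(us)=\frac{z_u}{d_S(u)}+\xi_s-\bar\xi_u.$$
The weights at $u\in B$ sum to $z_u$. The sum at $s\in S$ equals $\sigma_s=\sigma^0_s+(A\xi)_s$, where $\sigma^0$ does not depend on $\xi$, and $A$ is symmetric with non-positive off-diagonal entries. Moreover $A_{ss}=\sum_u(1-1/d_S(u))\geq d(s)/2$, where the sum is over the neighbours $u\in B$ of $s$.

Apply Lemma~\ref{BangLemma} with the vector $e_s-e_{s'}$ and $w=2$ for every pair in $S$, and with the vector $e_s$ and $w=1$ for every $s\in S$ and every multiple of $100$ in $[0,d(s)]$. We obtain $\xi$ such that the sums $\sigma_s$ differ pairwise by at least $2$, and each $\sigma_s$ is at distance at least $1$ from these multiples of $100$. Furthermore
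$$|\xi_s|\leq\frac{2|S|}{\delta}+\Big(\frac{d(s)}{100}+1\Big)\frac2{d(s)}\leq0.04,$$
so all weights lie in $[0,1]$.

The incidence matrix of a bipartite graph is totally unimodular. Hence there is a set of edges between $B$ and $S$ in which every $u\in B$ has degree $z_u$ and every $s\in S$ has degree $\lfloor\sigma_s\rfloor$ or $\lceil\sigma_s\rceil$. Add these edges to $H_1$. Each $u\in B$ now has degree $y_u$, while the degrees in $S$ are distinct and not divisible by $100$. Thus no degree occurs more than $\lceil q\rceil+1$ times.

\subsection{Case (II): no adjustments}

Take $H=H_0$ satisfying Claims~\ref{Global} and~\ref{Heavy}. Heavy vertices have degrees above $\delta$. By~\eqref{mu} and Claim~\ref{Global}(b), a degree $t\leq\delta$ occurs at most $q-\Lambda/(\delta+1)+\lambda^{O(1)}\sqrt q\leq q$ times, because $\sqrt{n(\delta+1)}\lesssim n^{0.75}$. By~\eqref{above} and Claim~\ref{Heavy}(b), any other degree occurs at most $0.7q$ times.

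\subsection{Flipping edges}

Let us refer to the passage between levels $i$ and $i+1$ as \emph{boundary} $i$. An \emph{up-flip} of type $(i,j)$ adds the edge of an up-pair of this type, and so moves one vertex up across boundary $i$ and one across boundary $j$. A \emph{down-flip} removes the edge of a down-pair, with the opposite effect. Suppose $|\mathcal F|\geq n\delta/10$. The following flips shall be called \emph{admissible}.
\begin{enumerate}
\item[(A)] If $\delta\geq n^{0.1}$ and all vertices occurring in $\mathcal F$ have degree at most $1.01\delta$: up-flips with $i+j\leq0.9\delta$ and down-flips with $i+j\geq1.1\delta$.
\item[(B)] If all vertices occurring in $\mathcal F$ have degree $\delta$: flips in both directions with $i\leq\frac{\delta-1}2$ and $|i+j-(\delta-1)|\leq20\sqrt{i+1}$, and down-flips with $i=j\geq\frac{\delta-1}2$.
\end{enumerate}

\begin{claim}\label{Flips}
Let $q\geq n^{0.4}$, and let the labels satisfy Claim~\ref{Global}(c) and Claim~\ref{Local}(b) with $\kappa=\ell^2$. Then every list of admissible flips in which each boundary occurs at most $q/\ell^{15}$ times can be performed on vertex-disjoint pairs from $\mathcal F$.
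\end{claim}

\begin{pf}
We first show that a given $(u,v)\in\mathcal F$ is suitable for a given admissible flip with probability $\Omega(\delta^{-2})$. The points $W_w$, for the neighbours $w\neq v$ of $u$, cut $[0,1]$ into intervals numbered from $0$. Let $I_u$ be the $i$-th one, and define $I_v$ analogously with $j$. These intervals do not depend on $X_u,X_v$, and the pair has type $(i,j)$ when $X_u\in I_u$ and $X_v\in I_v$. Moreover $\Prob(|I_u|<z)\leq(d_u-1)z$, and likewise for $v$.

For a down-flip we shall find $x,y\in[0,1]$ with $x+y\geq1+\frac1{4\delta}$ and
$$\Prob(\mathrm{Bin}(d_u-1,x)\leq i)\geq c,\qquad\Prob(\mathrm{Bin}(d_v-1,y)\leq j)\geq c,$$
for an absolute constant $c>0$. By Harris' inequality, $\sup I_u\geq x$ and $\sup I_v\geq y$ then hold together with probability at least $c^2$. With probability at least $c^2/2$, both intervals in addition have length at least $z:=c^2/(8\delta)$. If so, we obtain a down-pair of type $(i,j)$ whenever $X_u$ and $X_v$ fall in the top parts of length $z$ of their intervals. This gives the required bound. For an up-flip we argue symmetrically, with $x+y\leq1-\frac1{4\delta}$ and with the events $\mathrm{Bin}\geq i$ and $\mathrm{Bin}\geq j$.

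In (A) take $(x,y)=(\frac i\delta+0.04,\frac j\delta+0.04)$ for up-flips and use the Chernoff bound. For down-flips take $(x,y)=(\frac{i}{1.05\delta},\frac{j}{1.05\delta})$ and use Markov's inequality.

For the first family in (B) take $x=(i+\frac12)/\delta$ and $y=1-x\pm\frac1{4\delta}$. Then $x,y\in[\frac1{4\delta},1-\frac1{4\delta}]$, and both $\delta x(1-x)$ and $\delta y(1-y)$ are $\Omega(i+1)$. Also $i$ and $j$ are within $O(\sqrt{i+1})$ of the respective means. Hence both tails are bounded away from zero: by the Berry--Esseen theorem if the variance is large, and by considering the single value $i$, or $j$, if it is bounded. For the second family take $x=y=\frac12+\frac1{8\delta}$ and argue likewise.

By Claim~\ref{Global}(c), every admissible flip thus has $\Omega(q)$ suitable pairs. We choose the pairs greedily. At any moment at most $4q/\ell^{15}$ used vertices lie at the levels relevant for the next flip. By Claim~\ref{Local}(b), each of them meets at most $4\ell^{14}$ suitable pairs. So an unused suitable pair always remains. \qed
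\end{pf}

\subsection{Case (III): adjusting degrees in both directions}

We shall use a different model $\Gamma$. Delete from $\Gamma_0$ all but $\lambda^{20}$ copies of each heavy vertex. Some low vertices now have degree below $\delta$. As long as two of these are non-adjacent, join them. In the end the deficient vertices form a clique, so there are at most $\delta$ of them. Add a new clique on $\delta+1$ vertices, and join each deficient vertex to as many of its vertices as it needs.

At each low vertex we match the lost edges with the added ones. Every spanning subgraph of $\Gamma$ then defines a spanning subgraph of $G$ with the same degrees on $U$: a lost edge is included if its substitute at the low end is.

Put $e_v=d_v-\delta$ for $v\in U$, and $e_v=2\delta$ for the other vertices of $\Gamma$. Then
\begin{equation}\label{excess}
\sum_ve_v\lesssim\delta(\Lambda+\delta)\leq n/\ell^{2C_0}.
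\end{equation}
At most $(\delta+1)\sum_v e_v=o(n\delta)$ edges have an end with $e_v>0$. So (B) applies to the set $\mathcal F$ of pairs of adjacent low vertices of $U$. For a boundary $i$, write $i'=\delta-1-i$ and $b_i=M(i)-\E M(i)$. The next claim is the cancellation announced above.

\begin{claim}\label{Cancel}
Typically $\sum_{i<k}(b_i-b_{i'})\lesssim\sqrt{kn}$ for all $1\leq k\leq\delta/2$.
\end{claim}

\begin{pf}
Let $Z=\sum_{i<k}(M(i)-M(i'))$. A vertex of $U$ moving from level $i$ to $i+1$ changes $Z$ by $\chi(i)$, where $\chi=-1$ on $[0,k-1]$, $\chi=1$ on $[\delta-k,\delta-1]$, and $\chi=0$ on the other integers. Note that $\chi(\delta-1-i)=-\chi(i)$ for every integer $i$. We bound the numbers $c_v$ of Theorem~\ref{Moments}(i), assuming Claim~\ref{Local}. By its part (b), $c_v\lesssim k$.

For a second bound, move $X_v$ continuously. An edge $uv$ switches when $X_v=W_u$. Let $i$ and $j$ be the numbers of other edges present at $v$ and $u$ at that moment, and put $z=\delta W_u$. By Claim~\ref{Local}(a), both $i$ and $\delta-1-j$ are at distance
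$$\lesssim e_u+e_v+\sqrt{\min\{z,\delta-z\}}+1$$
from $z$. If $u,v\in U$, the switch changes $Z$ by $\pm(\chi(i)-\chi(\delta-1-j))$. This vanishes unless one of the points $0,k,\delta-k,\delta$ is at such a distance from $z$, and hence at distance $\lesssim e_u+e_v+\sqrt k$. The last condition holds trivially if $u\notin U$ or $v\notin U$.

For a fixed $v$, these conditions are independent for different neighbours $u$. Outside an event of probability $O(e^{-\lambda^2})$, the Chernoff bound therefore gives
$$c_v\lesssim\sqrt k+e_v',\qquad\text{where }e'_v=e_v+\frac1\delta\sum_{u:\,uv\in E(\Gamma)}e_u.$$
Combining the two bounds, $c_v^2\lesssim k+ke'_v$. By~\eqref{excess}, $\sum_vc_v^2\lesssim kn$, and the claim follows. \qed
\end{pf}

Fix labels satisfying Claims~\ref{Local}, \ref{Global} and~\ref{Cancel}, and such that each heavy vertex has more than $\delta$ present edges at its retained copies. The last property is typical, as in Claim~\ref{Heavy}(a). Let $\nu=q-\mu$. The \emph{demand} of a boundary $i$ is
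$$M(i)-\lfloor(i+1)q\rfloor=b_i-(i+1)\nu+O(1).$$
It decreases by one with each upward move across $i$, and increases by one with each downward move. We shall list admissible flips which bring every demand to $0$ or $1$.

\emph{Step 1.} For each $i<i'$, list $\lfloor(i'-i)\nu/2\rfloor$ down-flips of type $(i',i')$. By~\eqref{mu} this number is at most $3\Lambda$. The demand of $i'$ becomes $b_{i'}-(i+1)\nu+O(1)$, and we bring it to zero by flips of type $(i,i')$. The demand of $i$ then equals $r_i=b_i-b_{i'}+O(1)$. If $\delta$ is odd, we bring the demand of the middle boundary $i=i'$ to $0$ or $1$ by flips of type $(i,i)$.

\emph{Step 2.} The boundaries $i<k_0:=\lfloor\delta/2\rfloor$ remain. They satisfy $r_i\lesssim\sqrt n$ and $\sum_{i<k}r_i\lesssim\sqrt{kn}$ for $k\leq k_0$. Partition them into blocks $J_s=\{s^2,\ldots,(s+1)^2-1\}$, $0\leq s<\lfloor\sqrt{k_0}\rfloor$, adding the leftover boundaries to the last block.

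If $i\in J_s$ and $j\in J_{s+1}$, then $j-i\leq15\sqrt{i+1}$. So two opposite flips of types $(i,j')$ and $(j,j')$ are admissible. Together they transfer a unit of demand, of either sign, from $i$ to $j$, and leave the demand of $j'$ unchanged. For $s=0,1,\ldots$ in turn, transfer all the demand of $J_s$ to $J_{s+1}$, distributing the positive units as evenly as possible, and likewise the negative ones. The net amount transferred equals $\sum_{i<(s+1)^2}r_i\lesssim(s+1)\sqrt n$, and $|J_{s+1}|>s+1$. Hence all demands remain $\lesssim\sqrt n$, with an exponent independent of $s$. As the blocks grow, each boundary takes part in $\lesssim\sqrt n$ of these flips.

\emph{Step 3.} In the last block $\delta-1-2i\leq16\sqrt{i+1}$. So flips of type $(i,i)$ are admissible in both directions, and they bring the remaining demands to $0$ or $1$.

Altogether each boundary occurs $\lesssim\sqrt n+\Lambda$ times. By the assumption of case (III) this is less than $q/\ell^{15}$, so Claim~\ref{Flips} applies. After the flips, $M(i)-\lfloor(i+1)q\rfloor\in\{0,1\}$ for all $0\leq i\leq\delta-1$. Therefore each level below $\delta$ contains at most $\lceil q\rceil+1$ vertices of $U$, and level $\delta$ contains at most $n-\lfloor\delta q\rfloor=\lceil q\rceil$.

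The flips affect neither the levels above $\delta$ nor the retained copies. In the resulting subgraph of $G$ the heavy vertices thus have degrees above $\delta$, and there are at most $2\Lambda=o(q)$ of them. By~\eqref{above}, this settles case (III).

\subsection{Case (IV): adjusting degrees towards the middle}

We now have
\begin{equation}\label{IV}
n^{0.1}\leq\delta<\sqrt n\,\ell^{C_0},\qquad\Lambda<n^{0.8},\qquad\Lambda+\delta\geq\sqrt n/\ell^{3C_0}.
\end{equation}
Set $b=\sqrt n/\ell^{3C_0+20}$, $K=\ell^{6C_0+44}$ and $\lambda=K^4$, and use the split model $\Gamma_0$.

Only $O(\Lambda)$ vertices of $\Gamma_0$ have degree above $1.01\delta$, and they meet $o(n\delta)$ edges. Hence we may fix a set $\mathcal F$ to which (A) applies and in which either all pairs lie in $U$, or all pairs consist of a vertex of $U$ followed by a copy. The errors of order $\sqrt n$ allowed by Claim~\ref{Global}(a) are now too large, so we shall first reduce them.

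\begin{claim}\label{Balanced}
There are labels satisfying Claims~\ref{Global} and~\ref{Heavy}, Claim~\ref{Local} with $\kappa=\ell^2$, and $|M(t)-(t+1)\mu|\leq b$ for all $0\leq t\leq\delta$.
\end{claim}

\begin{pf}
We begin by isolating the linear part of $M(t)$, in the manner of Bahadur~\cite{Bahadur}. For $u\in U$ put $\tau_u=\frac{t+1}{d_u+1}$. Let $Y_u$ be the $(t+1)$-st smallest of the numbers $W_w$ over the neighbours $w$ of $u$, with $Y_u=1$ if $t=d_u$. Define
\begin{align*}
g_u&=\frac1{d_u}\big|\{w:uw\in E(\Gamma_0),\,W_w\leq\tau_u\}\big|-\tau_u,\\
f_u&=\one[h_u\leq t]-\one[X_u\leq\tau_u]+g_u.
\end{align*}
Then $\E f_u=0$, and averaging over $X_u$ gives $\bar f_u=Y_u-\tau_u+g_u$.

Assume Claim~\ref{Local} with $\kappa=\lambda$. Its part (a) gives $Y_u-\tau_u\lesssim\delta^{-1/2}$. Applied to the interval between $\tau_u$ and $Y_u$, it then gives $\bar f_u\lesssim\delta^{-3/4}$. If the two indicators in $f_u$ differ, then $h_u-t\lesssim\sqrt\delta$, so this happens for $\lesssim q\sqrt\delta$ vertices. After resampling $X_u$ it happens with probability $|Y_u-\tau_u|$. Changing one label changes $\sum f_u$ by $\lesssim1$, and thus $Q\lesssim n/\sqrt\delta$. By Theorem~\ref{Moments}(ii) and (iii), typically $\sum f_u\lesssim\sqrt n\,\delta^{-1/4}=o(b)$. Note that
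$$M(t)-(t+1)\mu=\sum_{u\in U}f_u+L(t),\qquad L(t):=\sum_{u\in U}\big(\one[X_u\leq\tau_u]-\tau_u-g_u\big).$$

Put $\tau=\frac{t+1}{\delta+1}$ and $\gamma_v=\min\{1,d_U(v)/\delta\}$, where $d_U(v)$ is taken in $\Gamma_0$, and let
$$L_0(t)=\sum_{u\in U}\big(\one[X_u\leq\tau]-\tau\big)-\sum_{v\in V(\Gamma_0)}\gamma_v\big(\one[W_v\leq\tau]-\tau\big).$$
Then $L(t)-L_0(t)=\sum_v\phi_v(X_v)$, where the $\phi_v$ are centred, $\phi_v\lesssim1$, and $\sum_v\E|\phi_v|\lesssim\sum_v(d_v-\delta)/\delta\lesssim\Lambda$. By Bernstein's inequality, typically $L(t)-L_0(t)\lesssim n^{0.4}$.

To make $L_0$ small we condition. Sort the vertices of $\Gamma_0$ into at most $2K+2$ classes, according to membership in $U$ and to the value of $\lfloor K\gamma_v\rfloor$. Call a class \emph{large} if it has at least $n^{0.9}$ vertices. Cut $[0,1]$ into $K^2$ equal cells. For each large class, prescribe the numbers of its labels in the cells so that they differ by at most one. Let $\mathcal E$ be the event that all these prescriptions are met. Each of them is a most likely outcome for its class, so
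$$\Prob(\mathcal E)\geq(3n+1)^{-K^2(2K+2)}\geq e^{-\lambda/2}.$$
Therefore every typical event has probability $1-o(1)$ given $\mathcal E$.

Given $\mathcal E$, the following hold with probability $1-o(1)$, for all $t$, by Hoeffding's inequality. In a large class $D$, the numbers of vertices with $X_v\leq\tau$ and with $W_v\leq\tau$ differ from $\tau|D|$ by at most $K^2+\ell\sqrt{|D|}/K$, since only one cell is cut. Given its size, the latter set of vertices is a uniformly random subset of $D$. So replacing the $\gamma_v$ by their average over $D$ changes $L_0(t)$ by at most $\ell\sqrt{|D|}/K$. Each remaining class contributes $O(\ell n^{0.45})$. By the Cauchy--Schwarz inequality, $L_0(t)=O(\ell\sqrt{n/K})=o(b)$.

It remains to verify Claim~\ref{Local} with $\kappa=\ell^2$ given $\mathcal E$. Let $\pi_m$ be the largest probability of an outcome of cell counts for $m$ labels. Then
$$\frac{\pi_{m+1}}{\pi_m}=\frac{m+1}{K^2(\lfloor m/K^2\rfloor+1)}\geq1-\frac{K^2}m.$$
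Hence revealing any fixed set of at most $n^{0.6}$ labels multiplies the probability of $\mathcal E$ by at most $(1-2K^2/n^{0.9})^{-n^{0.6}}\leq2$. Equivalently, conditioning on $\mathcal E$ at most doubles the probability of an event depending on at most $n^{0.6}$ labels. The proof of Claim~\ref{Local} uses only union bounds and Markov's inequality over events depending on $\lesssim\delta$ labels, so it remains valid. \qed
\end{pf}

Fix such labels and put $s=100b$. For $0\leq t\leq\delta-1$ we shall change $M(t)$ to
$$M^*(t):=\left\lfloor(t+1)\mu-s\Big(1-\frac{2t}{\delta-1}\Big)\right\rfloor,$$
leaving $M(\delta)$ intact. Levels $0$ and $\delta$ will then contain at most $\mu-98b$ vertices of $U$ each. By~\eqref{IV}, $\frac{2s}{\delta-1}\leq\frac{\Lambda+\delta}{\delta+1}$. So by~\eqref{mu}, every level in between will contain at most $\lceil\mu+\frac{2s}{\delta-1}\rceil\leq\lceil q\rceil+1$ of them.

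The required number of upward moves across boundary $t$ is $M(t)-M^*(t)$, a negative value meaning downward moves. It differs from $s(1-\frac{2t}{\delta-1})$ by at most $b+1$. Thus upward moves are needed only for $t\leq0.51\delta$, and downward moves only for $t\geq0.49\delta$.

Suppose first that all pairs of $\mathcal F$ lie in $U$. Fewer than $\delta b$ upward moves are needed at boundaries above $0.45\delta$, while more than $10\delta b$ are needed at boundaries below $0.3\delta$. Match each of the former with one of the latter, and match the remaining upward moves arbitrarily. If their total number is odd, we first omit one at boundary $0$, which is harmless, as level $0$ has room to spare. Every matched pair of moves is an admissible up-flip. The downward moves are treated symmetrically.

Suppose now that the second vertex of each pair in $\mathcal F$ is a copy, so that only the first one affects $M$. We realise an upward move across $t$ by an up-flip of type $(t,\lfloor t/2\rfloor)$, and a downward move by a down-flip of type $(t,\lfloor(t+\delta)/2\rfloor)$. These are admissible as well.

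In both situations each boundary occurs $O(b)$ times, which is less than $q/\ell^{15}$ by~\eqref{IV}. So Claim~\ref{Flips} applies. Let $H$ be the resulting spanning subgraph of $G$. Each copy is moved at most once, and hence $|d_H(w)-d_{H_0}(w)|\leq k_w$ for every heavy $w$. By Claim~\ref{Heavy}, the heavy vertices have degrees above $\delta$ in $H$, and at most $q/10$ of them share a degree. Together with~\eqref{above}, this gives $m(H)\leq\lceil q\rceil+1$ and completes the proof of Theorem~\ref{Main}. \qed

\section{Concluding remarks}

No attempt was made to optimise $n_0$, and our argument gives a very large value. Conjecture~\ref{ConjMin} thus remains open for the finitely many graphs of smaller order, and settling these seems to require a different approach. Since $m(H)\leq n$ always holds, Theorem~\ref{Main} does however yield an absolute constant $C$ such that every graph, of any order, has a spanning subgraph $H$ with $m(H)\leq\frac n{\delta+1}+C$.

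Let us also note that in cases (I) and (IV) we rely on the freedom to leave some degrees underused. Our proof therefore does not give the lower bounds on $m(H,k)$ required by Conjecture~\ref{ConjReg} in general. It gives only the upper bounds, for all regular graphs of large order.

\begin{thebibliography}{99}

\bibitem{AlonWei} N. Alon, F. Wei, Irregular subgraphs, Combin. Probab. Comput. 32 (2023) 269--283.

\bibitem{Bahadur} R.R. Bahadur, A note on quantiles in large samples, Ann. Math. Statist. 37 (1966) 577--580.

\bibitem{Bang} T. Bang, A solution of the ``plank problem'', Proc. Amer. Math. Soc. 2 (1951) 990--993.

\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for functions of independent random variables, Ann. Probab. 33 (2005) 514--560.

\bibitem{CaoTangWu} T. Cao, Q. Tang, H. Wu, Irregular subgraph in a regular graph, arXiv:2607.06465.

\bibitem{Chartrand} G. Chartrand, M.S. Jacobson, J. Lehel, O.R. Oellermann, S. Ruiz, F. Saba, Irregular networks, Congr. Numer. 64 (1988) 197--210.

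\bibitem{Chatterjee} S. Chatterjee, Stein's method for concentration inequalities, Probab. Theory Related Fields 138 (2007) 305--321.

\bibitem{Finner} H. Finner, A generalization of H\"older's inequality and some probability inequalities, Ann. Probab. 20 (1992) 1893--1901.

\bibitem{FoxLuoPham} J. Fox, S. Luo, H.T. Pham, On random irregular subgraphs, Random Structures Algorithms 64 (2024).

\bibitem{Frieze} A. Frieze, R.J. Gould, M. Karo\'nski, F. Pfender, On graph irregularity strength, J. Graph Theory 41 (2002) 120--137.

\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks, S. Srinivasan, A tail bound for read-$k$ families of functions, Random Structures Algorithms 47 (2015) 99--108.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963) 13--30.

\bibitem{Kesten} H. Kesten, A sharper form of the Doeblin--L\'evy--Kolmogorov--Rogozin inequality for concentration functions, Math. Scand. 25 (1969) 133--144.

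\bibitem{MaXie} J. Ma, S. Xie, Finding irregular subgraphs via local adjustments, arXiv:2406.05675.

\bibitem{MPS} R. Montgomery, A. Pokrovskiy, B. Sudakov, Nearly-uniform degree distributions in spanning subgraphs, arXiv:2606.30612.

\bibitem{Przybylo} J. Przyby{\l}o, The irregularity strength of dense graphs -- on asymptotically optimal solutions of problems of Faudree, Jacobson, Kinch and Lehel, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
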